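# A short proof of Alston's theorem on the Floer homology of the Clifford torus and real projective space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $HF(\mathbb{RP}^{2n-1},T^{2n-1};\mathbb Z_2)$ has dimension $2^n$. A single change of variables splits the Floer complex into a tensor product of $n$ complexes, each with two-dimensional homology. The Floer complex itself is determined using the argument principle and the maximum principle.

## 1. Introduction

Let $R=\mathbb{RP}^k\subset\mathbb{CP}^k$ be the real locus, and let
$$L=T^k=\{[z_0:\dots:z_k] : |z_0|=\dots=|z_k|\}$$
be the Clifford torus.

**Theorem (Alston [1]).** *Let $k=2n-1$ with $n\ge1$. The Lagrangian Floer homology of $(R,L)$ over $\mathbb Z_2$ is defined, and*
$$HF(\mathbb{RP}^{2n-1},T^{2n-1};\mathbb Z_2)\cong(\mathbb Z_2)^{2^n}.$$

There are two things to prove. The first is that the Floer complex is the algebra
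$$A=\mathbb Z_2[g_1,\dots,g_k]/(g_1^2-1,\dots,g_k^2-1),$$
with differential given by multiplication by
$$W=g_1+\dots+g_k+g_1g_2\cdots g_k .$$
The second is that the homology of $(A,W)$ has dimension $2^n$.

### Previous work

Alston identifies the complex by reflecting strips to discs and applying Cho's classification of discs [6]. He checks regularity for Maslov index two discs and for strips of index one and two, using an adjoint Riemann–Hilbert problem for the strips. He then computes the homology by induction. The cases $n=1,2$ are treated separately, and the inductive step takes three lemmas, which describe the cycles by a system of equations in four unknown chains.

Alston–Amorim [2] and Abreu–Macarini [3] extend the description of the complex to Fano toric manifolds. They also extend the resulting intersection bound to even $k$. The bound is sharp; see [8, §2.2].

The same linear algebra arose in coding theory. Couvreur, Delfosse and Zémor [7] obtain $2^n$ as the dimension of a quantum code, and they also use the language of group algebras; see also [5]. The shortest earlier computation I know is by Barg, Schwartz and Yohananov [4, §4.1]. They find an equivalent rank by induction, row-reducing a $4\times4$ block matrix with the help of lemmas on sums of permutation matrices.

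### What is new

The new step is an explicit substitution that puts $W$ in the form
$$W=x_1y_1+\dots+x_{n-1}y_{n-1},\qquad x_j^2=y_j^2=0 .$$
I have not found this normal form in the literature. It replaces the rank recursions, matrices and base cases, and it gives an explicit basis of the homology (Section 2).

Section 3 derives the complex in full. It uses Alston's reflection idea and Cho's idea of counting intersections with the coordinate hyperplanes, but none of their results on discs or strips. The techniques there are standard, and they shorten this half of the proof as well. Only strips of index at most one are examined, and their classification and regularity both follow by dividing by $z$ and applying the maximum principle.

The only results imported are the general foundations of monotone Floer theory, stated in §3.1.

## 2. The algebra

**Proposition 1.** *If $k=2n-1$, then $W^2=0$ and the homology of $(A,W)$ has dimension $2^n$.*

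*Proof.* Put $h_j=g_1g_2\cdots g_{2j-1}$ for $1\le j\le n$, and define
$$c=1+g_1,\qquad x_j=h_j+g_{2j},\qquad y_j=1+h_jg_{2j+1}\qquad(1\le j<n).$$
Since $h_j^2=1$,
$$x_jy_j=h_j+g_{2j}+g_{2j+1}+h_{j+1}.$$
The sum over $j$ telescopes. As $h_1=g_1$ and $h_n=g_1\cdots g_k$, we get
$$W=x_1y_1+\dots+x_{n-1}y_{n-1}. \tag{1}$$

Each of the $k$ elements $c,x_j,y_j$ has square $1+1=0$, so $W^2=0$. These elements generate $A$, because the $g_i$ are recovered in order from
$$g_1=1+c,\qquad g_{2j}=h_j+x_j,\qquad g_{2j+1}=h_j(1+y_j).$$
Their $2^k$ squarefree monomials therefore span $A$, and they form a basis since $\dim A=2^k$. By (1),
$$(A,W)\;\cong\;\bigl(\mathbb Z_2[c]/(c^2),\,0\bigr)\otimes\bigotimes_{j=1}^{n-1}\bigl(\mathbb Z_2[x_j,y_j]/(x_j^2,y_j^2),\;x_jy_j\bigr).$$

The homology of the first factor has basis $1,c$. In each other factor the differential sends $1$ to $x_jy_j$ and kills $x_j$, $y_j$ and $x_jy_j$, so the homology has basis $x_j,y_j$. The Künneth formula gives dimension $2^n$. ∎

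No grading is needed for the Künneth formula here. The summand $\langle 1,x_jy_j\rangle$ has the contracting homotopy $x_jy_j\mapsto1\mapsto0$, and this also contracts any tensor product containing that summand.

## 3. The Floer complex

In this section $k\ge1$ is arbitrary.

### 3.1. Conventions and foundations

Let $D\subset\mathbb C$ be the closed unit disc. The map $z=\tanh(\pi(s+it)/4)$ identifies $\mathbb R\times[0,1]$ with the upper half of $D\setminus\{\pm1\}$. Translations in $s$ become the automorphisms of $D$ fixing $\pm1$, and these act simply transitively on $(-1,1)$.

Let $L_0,L_1$ be transverse Lagrangians, and let $J=(J_t)_{t\in[0,1]}$ be a family of compatible almost complex structures. A *$J$-strip from $p$ to $q$* is a $J$-holomorphic map of finite energy on this domain. It sends $(-1,1)$ to $L_0$ and the upper semicircle to $L_1$, and it has limits $p,q\in L_0\cap L_1$ at $-1,1$.

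The *index* of a strip is the Fredholm index of its linearized Cauchy–Riemann operator, acting on $W^{1,r}$ sections over $\mathbb R\times[0,1]$ with $r>2$. The strip is *regular* if this operator is onto.

We use the following general facts [9, 10, 11]. Assume that the ambient manifold is closed and simply connected, and that $L_0,L_1$ are closed, connected and monotone, with minimal Maslov numbers at least $2$.

* **(F1) Definition.** For $J$ in a $C^\infty$-dense set, the mod 2 count of index one strips up to translation defines an operator $\partial_J$ on the $\mathbb Z_2$-vector space with basis $L_0\cap L_1$. It satisfies $\partial_J^2=(m(L_0)+m(L_1))\,\mathrm{id}$, where $m(L_i)\in\mathbb Z_2$ counts Maslov index two discs through a generic point of $L_i$. If this scalar vanishes, the homology is $HF(L_0,L_1;\mathbb Z_2)$. It is independent of $J$ and invariant under Hamiltonian isotopy.

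* **(F2) Index.** Trivialize the tangent bundle along a strip so that $TL_0$ becomes $\mathbb R^k$ over $[-1,1]$. If $TL_1$ then forms a closed loop over the upper semicircle, traversed counterclockwise, the index of the strip is the Maslov index of this loop.

* **(F3) Compactness.** Let $J_\nu\to J$. Any sequence of $J_\nu$-strips with fixed ends and fixed index has a subsequence that Gromov converges to a broken $J$-strip with disc and sphere bubbles. The indices of the nonconstant pieces add up to the given index, and each nonconstant bubble contributes at least $2$.

The pair $(L_0,L_1)=(R,L)$ satisfies these hypotheses. A disc with boundary on $R$ doubles to a sphere with twice its area and with Chern number equal to its Maslov index. So $R$ is monotone, with Maslov indices divisible by $k+1$. The group $\pi_2(\mathbb{CP}^k,L)$ is generated by the $k+1$ discs $[1:\dots:z:\dots:1]$, which have Maslov index $2$ and equal areas.

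In each standard affine chart, $R=\mathbb R^k$ and $L=(S^1)^k$. Thus $R\cap L$ consists of the $2^k$ points $p=[\pm1:\dots:\pm1]$, and $T_pL=iT_pR$ at each of them.

### 3.2. Strips of index at most one

In this subsection all strips are holomorphic for the standard complex structure $J_{\rm std}$.

By Schwarz reflection, a strip $u$ extends to a continuous map $v:D\to\mathbb{CP}^k$ that is holomorphic in the interior and satisfies
$$v(\bar z)=\overline{v(z)},\qquad v(\partial D)\subset L .$$
The divisor $Z=\{z_0z_1\cdots z_k=0\}$ is disjoint from $L$. Hence $v$ meets $Z$ at finitely many points, all in the interior of $D$.

**Lemma 2.** *The index of $u$ is the number of intersections of $v$ with $Z$, counted with multiplicity.*

*Proof.* In affine coordinates $\zeta_1,\dots,\zeta_k$, put
$$\sigma=(i\zeta_1\partial_{\zeta_1})\wedge\dots\wedge(i\zeta_k\partial_{\zeta_k}).$$
Up to sign, $\sigma$ has this form in every standard chart. So it is a holomorphic section of $\Lambda^k_{\mathbb C}T\mathbb{CP}^k$ with zero divisor $Z$. Along $L$ it spans the real line $\Lambda^k_{\mathbb R}TL$.

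Choose a trivialization as in (F2), and extend it over $D$ by conjugation. Then $\sigma\circ v$ becomes a function $f$ with $f(\bar z)=(-1)^k\overline{f(z)}$.

Over the upper semicircle, $TL$ is a loop based at $i\mathbb R^k$. Its Maslov index is $1/\pi$ times the change of $\arg f$ along that semicircle. By symmetry, $\arg f$ changes by the same amount along the lower semicircle. So the index of $u$ is the winding number of $f|_{\partial D}$, which is the number of zeros of $\sigma\circ v$. ∎

We use the maximum principle in the following form.

**(MP)** *Let $f$ be continuous on $D$ and holomorphic in the interior. Then $f$ is constant if either* (a) *$f$ has no zeros and $|f|=1$ on $\partial D$, or* (b) *$f$ is purely imaginary on $\partial D$.*

Indeed, $\log|f|$ in case (a), and $\operatorname{Re}f$ in case (b), is harmonic with zero boundary values.

**Proposition 3.** *Every nonconstant strip has index at least one. Up to translation, exactly $k+1$ strips of index one start at $p=[\epsilon_0:\dots:\epsilon_k]$, where $\epsilon_i=\pm1$. They are*
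$$u_j(z)=[\epsilon_0:\dots:-\epsilon_jz:\dots:\epsilon_k],\qquad 0\le j\le k,$$
*and they are regular.*

*Proof. Classification.* By Lemma 2 the index is nonnegative. Suppose it is $0$ or $1$. Then $v$ misses some coordinate hyperplane, so it lies in an affine chart. Its affine coordinates have modulus one on $\partial D$.

If the index is $0$, these coordinates have no zeros, so $v$ is constant by (MP)(a).

If the index is $1$, one coordinate $v_j$ has a single simple zero and the others have none. The zero is real by symmetry, so a unique translation moves it to $0$. Then $v_j/z$ and the other coordinates are constant by (MP)(a). The condition $v(-1)=p$ gives $u=u_j$.

Conversely, each $u_j$ is a strip, and it has index one by Lemma 2. Different $u_j$ meet different coordinate hyperplanes, so no two are translates of each other.

*Regularity.* After permuting the coordinates and changing their signs, we may assume that $u(z)=(z,1,\dots,1)$ in an affine chart. The linearized operator is then the ordinary $\bar\partial$ operator. It has index one, so it is enough to show that its kernel has real dimension at most one.

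An element $\xi=(\xi_1,\dots,\xi_k)$ of the kernel is holomorphic, is real on $(-1,1)$, and tends to $0$ at $\pm1$. Extend it to $D$ by reflection. Tangency to $L$ says that $\xi_1/z,\ \xi_2,\dots,\xi_k$ are purely imaginary on $\partial D$.

Put $a=\xi_1(0)\in\mathbb R$. On $\partial D$ we have $(1-z^2)/z=\bar z-z$, which is purely imaginary. Hence (MP)(b) applies to each of
$$\frac{\xi_1-a(1-z^2)}{z},\quad \xi_2,\quad\dots,\quad\xi_k .$$
These functions are therefore constant, and they vanish at $z=1$. So $\xi=a\,(1-z^2,0,\dots,0)$. ∎

## 4. Proof of the theorem

First we check that the strips $u_j$ compute $\partial_J$ for $J$ near $J_{\rm std}$. Take any sequence of index one $J_\nu$-strips with fixed ends, where $J_\nu\to J_{\rm std}$. In a limit given by (F3), each nonconstant strip contributes at least $1$ to the index, by Proposition 3, and each nonconstant bubble contributes at least $2$. So the limit is a single strip $u_j$ with no bubbles.

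Since $u_j$ is regular, the implicit function theorem gives exactly one $J$-strip near it, up to translation, for each $J$ near $J_{\rm std}$. Thus, for $J$ as in (F1) and close enough to $J_{\rm std}$,
$$\partial_J[\epsilon_0:\dots:\epsilon_k]=\sum_{j=0}^k[\epsilon_0:\dots:-\epsilon_j:\dots:\epsilon_k]. \tag{2}$$

The set $R\cap L=\{\pm1\}^{k+1}/\pm1$ is a group under coordinatewise multiplication. Let $g_j$ be the element with $-1$ in place $j$ and $1$ elsewhere. The group is $(\mathbb Z/2)^k$ with basis $g_1,\dots,g_k$, and $g_0=g_1\cdots g_k$. So the Floer chain group is its group algebra $A$, and (2) says that $\partial_J$ is multiplication by $W$.

Now let $k=2n-1$. By Proposition 1, $\partial_J^2=0$, so the scalar in (F1) vanishes and Floer homology is defined. By the same proposition, it has dimension $2^n$. ∎

## 5. Consequences

**An explicit basis.** The proof shows that $HF(\mathbb{RP}^{2n-1},T^{2n-1};\mathbb Z_2)$ has a basis represented by the cycles
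$$w_0w_1\cdots w_{n-1},\qquad w_0\in\{1,c\},\quad w_j\in\{x_j,y_j\}\ \ (1\le j<n).$$

**Intersections** [1, Theorem 1.2]. By Hamiltonian invariance, every Hamiltonian image of $T^{2n-1}$ that is transverse to $\mathbb{RP}^{2n-1}$ meets it in at least $2^n$ points.

**Novikov coefficients** (compare [1, Theorem 6.1]). Signed permutations of the coordinates act transitively on the strips $u_j$, so these strips all have the same area $\alpha$. Over the Novikov field $\Lambda$ with coefficients in $\mathbb Z_2$ and area variable $\tau$, the differential is therefore the unit multiple $\tau^\alpha W$. Its homology is $\Lambda^{2^n}$.

**Even dimensions.** For $k=2n$, put $h_j=g_1\cdots g_{2j-2}$, so that $h_1=1$, and take
$$x_j=h_j+g_{2j-1},\qquad y_j=1+h_jg_{2j}\qquad(1\le j\le n).$$
As in Proposition 1, these are square-zero generators of $A$, and now $W=1+\sum_{j=1}^n x_jy_j$. Let $(A',W')$ be the corresponding pair for $k=2m$. The constants cancel in $W\otimes1+1\otimes W'$, so this differential on $A\otimes A'$ has homology of dimension $2^{n+m}$. This is the rank computation for $\mathbb{CP}^{2n}\times\mathbb{CP}^{2m}$ in [2, Proposition 5.8].
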